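\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\JJ}{\mathcal J}
\newcommand{\bd}{\partial}
\newcommand{\inte}{\operatorname{int}}

\title{Unique Decomposition of Irreducible Open 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A compact oriented 3-manifold can be cut along 2-spheres into prime pieces, and by Milnor's theorem \cite{Mi} the pieces do not depend on how it is cut. An irreducible open 3-manifold $M$ has no useful spheres, but it may have useful planes. Suppose $\PP$ is a locally finite family of disjoint, properly embedded, separating planes in $M$. The closures $V_i$ of the components of $M-\PP$ fit together along a countable tree, and $M$ is called their {\bf plane sum}. It is also called an {\bf end sum} of the open manifolds $M_i=\inte V_i$. This is the operation of Gompf \cite{Go}: one recovers $V_i$ from $M_i$ by removing neighborhoods of proper rays, one for each boundary plane. A plane summand thus records an end summand together with the rays along which it is attached.

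Myers \cite{My} asked how much of the theory of connected sums carries over to these operations. Call a plane {\bf trivial} if it splits off a halfspace. An open 3-manifold is {\bf end-prime} if all its separating planes are trivial, and a 3-manifold bounded by planes is {\bf aplanar} if all its planes are trivial or $\bd$-parallel. Myers showed that two one-ended manifolds, even two copies of $\R^3$, have uncountably many end sums, and that some contractible manifolds have no end-prime decomposition. He proved uniqueness of the decomposition for \emph{strong} sums. In these the rays are chosen so that every non-trivial plane is isotopic to a summing plane. Many end sums which occur in practice are not strong; see \cite{MyF}. As far as we know there has been no uniqueness theorem for arbitrary rays.

This paper shows that uniqueness holds in general. The main result is a refinement theorem which applies to every oriented, irreducible, open 3-manifold, including those with no prime decomposition.
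\begin{quote}
\emph{Any two decompositions of $M$ along non-trivial separating planes can be subdivided so that they have the same plane summands, apart from spotted balls} (Theorem 5.2).
\end{quote}
A spotted ball is $\R^3$ with boundary planes attached in the standard way. It plays the part of a punctured 3-sphere. Nothing is assumed about the rays, the ends or the fundamental group, and the trees need not be locally finite. There are three principal consequences.

First, plane sums of aplanar manifolds along non-trivial planes are completely classified by their summands and the way in which these are joined (Theorem 6.1). If no summand is a spotted ball, then the decomposition is unique up to a homeomorphism of $M$ (Corollary 6.2).

Second, any two end sum decompositions of $M$ have refinements with the same summands, apart from copies of $\R^3$ (Theorem 7.2). It follows that each end-prime manifold other than $\R^3$ has a well defined multiplicity in $M$, and that multiplicities add under all finite and infinite end sums (Theorem 7.3). In particular \emph{the end-prime summands of $M$ other than $\R^3$ are unique}, even if one allows sums to be iterated transfinitely (Corollary 7.4). So although the summands are very far from determining the sum, the sum does determine its prime summands.

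Third, if $M$ has finite genus, then repeated splitting must stop. For these manifolds one therefore has both halves of the Kneser--Milnor theorem (Theorem 8.1). Myers' example shows that some finiteness hypothesis is needed for existence.

The compact arguments do not apply here, for three reasons. There need not be a maximal family of planes. Two planes may meet in infinitely many concentric circles. They may also meet in infinitely many lines, none of them outermost. We therefore do not try to make two families of planes disjoint. We show instead that, after one family is moved by a homeomorphism of $M$, all intersections lie in submanifolds of two explicit kinds (Theorem 5.1). Section 3 confines the circles to ``slabs'' built from knot exteriors. Sections 4 and 5 confine the lines to spotted balls by means of infinitely many handle slides.

The compact model for Corollary 7.4 is the uniqueness of boundary connected sum decompositions, due to Gross \cite{G1,G2}; see also \cite[Theorem 6]{HM}. The form of Theorem 5.2 is suggested by the refinement theorem for free products of groups \cite{BL}. Slabs are modeled on Example 1 of Scott and Tucker \cite{ST}. The rearrangement of infinitely many 1-handles at infinity appears in \cite{CKS} and \cite{CG}, and Lemma 4.1 is an elementary relative of those results. These papers and \cite{CGH} concern the opposite question, whether the summands determine the sum. Infinite sums along spheres are treated in \cite{BBM}. Winters studied homotopic planes \cite{W1}, and planes in Whitehead manifolds of finite genus \cite{W2}. We have not been able to consult \cite{W2}, and the finiteness assertion in Theorem 8.1 may overlap with it.

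\section{Preliminaries}

In this section we fix terminology, quote two results of Myers, and give a criterion for a plane to be non-trivial.

Everything is PL. All 3-manifolds are oriented and second countable, homeomorphisms between them preserve orientation, and gluing maps between boundary surfaces reverse it. The letter $M$ always denotes a connected, irreducible, open 3-manifold. The loop and sphere theorems can be found in \cite{He}.

Planes in a 3-manifold are closed subsets, and lie in the interior unless they are called boundary planes. A {\bf halfspace} is a copy of $\R^2\times[0,\infty)$, and a {\bf product} is a copy of $\R^2\times[0,1]$. A plane is trivial if it splits off a halfspace and $\bd$-parallel if it splits off a product.

A {\bf system} in $M$ is a 2-submanifold $\PP$, closed as a subset and possibly empty, whose components are separating planes. A compact set meets only finitely many of them. The components of $M-\PP$ are the {\bf end summands} of $\PP$, and their closures are its {\bf plane summands}. They are irreducible, and conversely a plane sum of irreducible manifolds is irreducible. The dual graph of $\PP$ is a tree.

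We use the following facts about a 3-manifold $V$ with boundary planes. Each can be applied to many planes at once, by a homeomorphism which is the identity outside a prescribed collar.
\begin{enumerate}
\item[(C1)] Attaching a product to a boundary plane does not change $V$. Attaching a halfspace has the same effect as deleting the plane.
\item[(C2)] The result of gluing two boundary planes does not depend on the gluing map, since any two such maps are isotopic.
\item[(C3)] If $d$ is a disk in a boundary plane $P$, then $V\cong V-(P-\inte d)$.
\end{enumerate}
For (C3), take a homeomorphism from $[0,\infty)\times[0,1]$ to the complement in it of $[1,\infty)\times\{0\}$ which fixes $(\{0\}\times[0,1])\cup([0,\infty)\times\{1\})$, and rotate it about $\{0\}\times[0,1]$. We also use the fact that $M\cong\R^3$ if every compact subset of $M$ lies in a 3-ball \cite{Br}.

\begin{prop}
Suppose $M\not\cong\R^3$, and $\PP$ and $\QQ$ are systems in general position. Let $\JJ$ be a set of circles of $\PP\cap\QQ$. Suppose that no infinite sequence of members of $\JJ$ bounds a strictly increasing sequence of disks on $\PP$ or on $\QQ$. Then an ambient isotopy carries $\QQ$ to a system $\QQ'$, in general position with $\PP$, such that $\PP\cap\QQ'\subseteq(\PP\cap\QQ)-\bigcup\JJ$. The isotopy is fixed on $\PP\cap\QQ'$.
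\end{prop}

\begin{proof} This is a special case of \cite[Proposition 2.1]{MyA}. \end{proof}

\begin{lem}
\begin{enumerate}
\item A plane $P$ in $M$ is trivial if it is exhausted by disks $D_n$ for which there are disks $D_n'$ in $M$, forming a locally finite family, with $D_n'\cap P=\bd D_n'=\bd D_n$.
\item Every plane in a halfspace is trivial in that halfspace.
\item A product is aplanar.
\end{enumerate}
\end{lem}

\begin{proof} See Lemmas 2.2, 2.4 and 2.5 of \cite{My}. \end{proof}

Let $P$ be a plane in $M$, and let $K\subseteq M$ be compact. A circle on $P$ {\bf surrounds} $K$ if the interior of the disk it bounds on $P$ contains $P\cap K$. Any two such circles, suitably oriented, are homotopic in $P-K$. We call $K$ an {\bf anchor} for $P$ if they are not null-homotopic in $M-K$. A compact set which contains an anchor is an anchor. An anchor for $P$ meets $P$, so \emph{only finitely many planes of a system have a given anchor}.

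\begin{lem}
A plane $P$ in $M$ is non-trivial if and only if it has an anchor.
\end{lem}

\begin{proof}
If $P$ bounds a halfspace, then large hemispheres show that it has no anchor. Conversely, suppose it has none. Every compact set lies in a compact set $K$ such that $P\cap K$ is a disk. The annulus $P-K$ is not $\pi_1$-injective in $M-K$. By the loop theorem there is a disk in $M-K$ which meets $P$ exactly in its boundary, and this boundary surrounds $K$. Let $K$ increase and apply Lemma 2.2(1).
\end{proof}

\section{Slabs}

In this section we describe the circles in which two systems meet.

Let $H=[0,\infty)\times[0,1]$ and $\beta=\{0\}\times[0,1]$. Let $\{\delta_n\}$ be a locally finite family, possibly finite or empty, of disjoint disks in $\inte H$. Let $E_n$ be exteriors of knots in $S^3$. The 3-manifold
$$S=(\beta\times D^2)\ \cup\ \Big(\big(H-\bigcup\inte\delta_n\big)\times S^1\Big)\ \cup\ \bigcup E_n,$$
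in which $\bd E_n$ is glued to $\bd\delta_n\times S^1$ so that a meridian goes to a fiber $\{x\}\times S^1$, is called a {\bf slab}. It has two boundary planes. Suppose $\rho$ is a proper ray in $H$ which misses the $\delta_n$ and meets $\bd H$ only in its endpoint $b\in\inte\beta$. Then $(\{b\}\times D^2)\cup(\rho\times S^1)$ is a {\bf level plane}. Slabs have the following properties.
\begin{enumerate}
\item[(S1)] A level plane separates the two boundary planes. Finitely many disjoint level planes split $S$ into slabs.
\item[(S2)] Up to homeomorphism $S$ depends only on the family of the $E_n$ with their gluing maps. If this family is divided into $m$ classes, then $m-1$ disjoint level planes split $S$ into slabs containing one class each.
\item[(S3)] If $S$ is a closed subset of $M$, then all its level planes and boundary planes have the same anchors.
\end{enumerate}
Property (S2) holds because every bijection between two locally finite families of disjoint disks in $\inte H$ is induced by a homeomorphism of $H$ fixing $\bd H$. In particular the $m$ classes can be placed in $m$ horizontal bands. Property (S3) holds because $H-\bigcup\inte\delta_n$ has one end, so that all sufficiently distant fibers are homotopic outside a given compact set.

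\begin{lem}
An aplanar slab $S$ in $M$ is a product.
\end{lem}

\begin{proof}
An $E_n$ which is a solid torus can be identified with $\delta_n\times S^1$, so we may assume that all the knots are non-trivial. Suppose there are finitely many. Take an arc across $H$ beyond all the $\delta_n$. The annulus $A$ over this arc splits $S$ into $A\times[0,\infty)$ and a compact manifold bounded by a 2-sphere. The latter is a 3-ball, so $S$ is a product.

Suppose there are infinitely many. Then $\pi_1(S-(\beta\times D^2))$ is the free product of the knot groups amalgamated along the meridian, and is not finitely generated. So a slab with infinitely many non-trivial knots is not a product. By (S2) some level plane splits $S$ into two such slabs. That plane is neither trivial nor $\bd$-parallel.
\end{proof}

Let $\PP$ and $\QQ$ be systems in general position. Their intersection is a locally finite union of circles and proper lines. A component of $\PP\cup\QQ$ is called a {\bf cluster}. A cluster is {\bf circular} if it contains a circle of $\PP\cap\QQ$, and {\bf linear} otherwise. In particular a plane which misses the other system is a linear cluster.

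\begin{prop}
Let $\PP$ and $\QQ$ be systems of non-trivial planes in $M$. After an ambient isotopy of $\QQ$ they are in general position, and there is a locally finite family of disjoint slabs, closed in $M$, with the following property. The slabs miss the linear clusters, and each circular cluster is a finite union of level planes in a slab of its own.
\end{prop}

\begin{proof}
We may assume that the systems are non-empty and in general position. Since $\R^3$ is simply connected at infinity, no plane in it has an anchor. Hence $M\not\cong\R^3$.

\emph{Step 1}: We make the circles concentric.

Choose a base point in each plane, off the other system. A circle of $P\cap Q$, where $P$ is a plane of $\PP$ and $Q$ a plane of $\QQ$, is \emph{central} if it encloses the base point on both planes. Call $P$ and $Q$ \emph{partners} if they share infinitely many central circles. These circles then bound disks which exhaust both planes. Hence partners contain no lines of $\PP\cap\QQ$ and have the same anchors. By Lemma 2.3 the equivalence relation generated by partnership has finite classes.

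Suppose circles $J_m$ of $\PP\cap\QQ$ bound a strictly increasing sequence of disks on a plane $P$, say of $\PP$. By local finiteness these disks exhaust $P$. Let $K$ be an anchor for $P$. For large $m$ the circle $J_m$ surrounds $K$, and so the disk $G_m$ which it bounds on $\QQ$ meets $K$. In each of the finitely many planes $Q$ of $\QQ$ meeting $K$, choose a disk containing $Q\cap K$ and the base point. For large $m$ the circle $J_m$ misses these disks, so $G_m$ contains one of them. Thus all but finitely many $J_m$ are central circles of pairs of partners.

We can therefore use Proposition 2.1 to remove all circles other than central circles of partners. Afterwards each circular cluster consists of finitely many planes and contains no lines of $\PP\cap\QQ$, and the circles on each of its planes are concentric.

\emph{Step 2}: We arrange that two planes which meet in a circle meet in infinitely many.

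Choose disjoint regular neighborhoods $N$ of the clusters. Let $\widehat N$ be the union of $N$ with the compact components of $M-\inte N$. Since each $N$ is connected and non-compact, the $\widehat N$ are again disjoint and locally finite. A 3-ball whose boundary lies in $\inte\widehat N$ lies in $\inte\widehat N$.

Let $J$ be a circle of $\PP\cap\QQ$. In the disk which it bounds on $\PP$ take an innermost disk $D$, and let $G$ be the disk on $\QQ$ with $\bd G=\bd D$. The sphere $D\cup G$ bounds a ball in $\inte\widehat N$ whose interior misses $\QQ$. Pushing $G$ across this ball and past $D$ removes the finitely many circles in $G$ and creates no new ones. Finitely many such pushes remove $J$. A circular cluster has only finitely many pairs of planes, so finitely many pushes in each $\widehat N$ accomplish this step. From now on the clusters, and the sets $N$ and $\widehat N$, refer to the new position of $\QQ$.

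\emph{Step 3}: We show that $\widehat N$ is a slab for each circular cluster.

Remove from each plane of the cluster a small open disk inside its innermost circle. What remains is a union of annuli glued along their boundary circles, and so is a circle bundle over a graph. Accordingly $N$ is the union of a circle bundle over a surface $\Omega$, which thickens this graph, and one 2-handle for each plane, attached along a fiber. Each plane consists of the core of its 2-handle and the fibers over a proper ray starting on $\bd\Omega$. The graph is connected and is the union of these finitely many rays. Two rays which meet do so infinitely often. Hence $\Omega$ has one end.

Let $\gamma$ be a simple closed curve in $\inte\Omega$, and let $T_\gamma$ be the closed surface over it. The fibers are null-homotopic in $N$. Cut $T_\gamma$ along a fiber and cap both ends with the same singular disk. This gives a singular 2-sphere with the same mod 2 homology class as $T_\gamma$. Since $\pi_2(M)=0$, the surface $T_\gamma$ separates $M$, and so $\gamma$ separates $\Omega$. Thus $\Omega$ is planar. In particular it is orientable, and the circle bundle is trivial.

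Each plane separates $M$, so its ray separates $\Omega$. The component of $\bd\Omega$ on which the ray starts meets the ray only once, and therefore is not a circle. Cap the circles of $\bd\Omega$ with disks $\delta_n$. The resulting surface is planar, has one end, and has non-empty boundary with no compact component. It is therefore a closed halfplane. Choose an arc $\beta$ in its boundary running from the first of the attaching arcs of the 2-handles to the last. Between consecutive 2-handles there is a 2-sphere of $\bd N$, which bounds a ball outside $\inte N$. These balls and the 2-handles together form $\beta\times D^2$.

The torus $\bd\delta_n\times S^1$ is null-homologous mod 2, as above. So it bounds a compact manifold $E_n$, which lies outside $\inte N$. By Dehn's lemma a fiber on this torus bounds a properly embedded disk in $N$. Adding a neighborhood of this disk to $E_n$ gives a compact manifold bounded by a 2-sphere, hence a ball. Thus $E_n$ is a knot exterior with the fiber as a meridian. This exhibits $\widehat N$ as a slab in which the planes of the cluster are level.
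\end{proof}

\section{Slides and Spotted Balls}

In this section we show that infinitely many 1-handles can be slid at once, provided that most of the boundary is then discarded.

Let $X$ be a 3-manifold, not necessarily connected, whose boundary components are all non-compact. A {\bf pattern} $G$ on $X$ is a countable graph whose vertices are the components of $\bd X$, together with a countable set of {\bf legs}, each attached to one vertex. Loops, multiple edges and infinite valence are allowed. The {\bf rank} of a component of $G$ is its first Betti number, which may be infinite.

Choose a locally finite family of disjoint disks in $\bd X$, one for each leg and one for each end of each edge, in the appropriate boundary components. Glue together the two disks of each edge. Then delete the whole boundary of the resulting manifold except for the interiors of the disks of the legs. Call the result $X[G]$. It has one boundary plane for each leg. The edges give a locally finite family of planes in $X[G]$, and splitting along one of them replaces that edge by two legs.

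\begin{lem}
Let $G$ and $G'$ be patterns on $X$ with the same set of legs. Suppose their components can be paired so that paired components have the same vertices, the same legs and the same rank. Then, for any choices of disks, there is a homeomorphism $X[G]\to X[G']$ which respects the labeling of the boundary planes by legs. It can be chosen to be the identity on a given closed subset of $X$ which misses $\bd X$.
\end{lem}

\begin{proof}
Choose a base vertex in each component of $G$. We list the edges and legs of $G$ in a sequence. Say that a vertex has been \emph{reached} at stage $n$ if it is joined to a base vertex by edges among the first $n$ terms. By inserting finite paths into an arbitrary list, we arrange that each term is incident to a vertex which has already been reached.

Define a pattern $G^*$ term by term, writing $v$ for the relevant base vertex. Replace an edge which reaches a new vertex $w$ by an edge from $v$ to $w$. Replace any other edge by a loop at $v$. Move each leg to $v$. The edges of the first kind form a maximal forest in $G$, so the number of loops at $v$ is the rank of its component. Thus $G$ and $G'$ give the same pattern $G^*$, and it suffices to compare $X[G]$ with $X[G^*]$ for arbitrary choices of disks.

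Let $Y_n$ be obtained from $X$ by gluing the disks of the edges among the first $n$ terms of $G$ and marking the disks of the legs among them. Let $U_n$ be the union of $\inte Y_n$ and the interiors of the marked disks. The $U_n$ are an increasing sequence of open sets with union $X[G]$. Define $Y_n^*$ and $U_n^*$ likewise. Each of $Y_n$ and $Y_n^*$ has one boundary component for each base vertex and one for each vertex not yet reached.

We construct homeomorphisms $f_n:Y_n\to Y_n^*$ which match corresponding boundary components and marked disks, starting with the identity. Suppose $f_n$ is given, and let $K_n\subseteq U_n$ be compact. The disks of the next term lie in corresponding components of $\bd Y_n$ and $\bd Y_n^*$. These components remain connected when the finitely many marked disks are removed. So there is a compactly supported isotopy of $\bd Y_n^*$, away from the marked disks, which carries the images of the new disks to the new disks of $G^*$. In the case of an edge it can be made compatible with the gluing maps. Extend it over a collar so thin that it misses $f_n(K_n)$ and the given closed set. After $f_n$ is changed by this isotopy it induces a homeomorphism $f_{n+1}$, which agrees with $f_n$ on $K_n$.

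If the list is finite we are done. Otherwise choose compact sets $L_i$ and $L_i^*$ whose interiors cover $X[G]$ and $X[G^*]$ respectively. At stage $n$ let $K_n$ contain each $L_i\subseteq U_n$ with $i\le n$, and $f_n^{-1}(L_i^*)$ for each $L_i^*\subseteq U_n^*$ with $i\le n$. Then the $f_n$ are eventually constant on each $L_i$, and their inverses are eventually constant on each $L_i^*$. The limit is the required homeomorphism.
\end{proof}

If $X$ is a halfspace and $G$ has $n$ legs and no edges, $0\le n\le\infty$, then $X[G]$ is called the {\bf spotted ball} $B_n$. Its interior is $\R^3$. Note that $B_1$ is a halfspace and $B_2$ is a product. By Lemma 4.1 every bijection between the sets of boundary planes of two spotted balls is induced by a homeomorphism. If $X$ is a halfspace and $G$ has one leg and one loop, then we write $T$ for $X[G]$. Its interior is $S^1\times\R^2$.

\begin{lem}
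\begin{enumerate}
\item $X[G]$ is unchanged if countably many halfspaces are added to $X$, each joined by a single new edge to an old vertex. The homeomorphism can be chosen as in Lemma 4.1.
\item A plane sum of spotted balls along a tree, with some boundary planes possibly left unglued, is a spotted ball.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), split along the new edges. The new pieces are copies of $B_1$, and by (C1) attaching them amounts to deleting the new legs. For (2), it follows from (C2) that the sum is $X[G]$, where $X$ is a disjoint union of halfspaces and $G$ is a tree with legs. Use Lemma 4.1 to replace $G$ by a star with all its legs at the center, and apply (1).
\end{proof}

\section{Refinements of Plane Sums}

In this section we prove the main results.

\begin{thm}
Let $\PP$ and $\QQ$ be systems of non-trivial planes in $M$. There are a homeomorphism $h:M\to M$ and a system $\RR$ of non-trivial planes, disjoint from $\PP\cup h(\QQ)$, such that each plane summand of $\RR$ which meets $\PP\cup h(\QQ)$ is either
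\begin{enumerate}
\item a spotted ball which each of $\PP$ and $h(\QQ)$ splits into spotted balls, or
\item a slab which each of $\PP$ and $h(\QQ)$ meets in finitely many level planes.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition 3.2, and let $\mathcal S$ be the union of the slabs. All further homeomorphisms will be the identity on $\mathcal S$. Let $\PP_1$ and $\QQ_1$ consist of the planes of $\PP$ and $\QQ$ which lie in linear clusters. In this proof $V$ denotes a plane summand of $\PP_1$, $W$ a plane summand of $\QQ_1$, and $z$ a linear cluster. The lines of $\PP_1\cap\QQ_1$ split each plane into closed {\bf regions}, whose interiors are open disks.

Let $X$ be the result of splitting $M$ along $\PP_1\cup\QQ_1$. It is the disjoint union of the 3-manifolds $V\cap W$, and contains $\mathcal S$ in its interior. A component $\sigma$ of $\bd X$ is a union of regions, so it is non-compact. It belongs to a unique $V\cap W$ and lies in a unique $z$. We call $(V,W,z)$ the {\bf type} of $\sigma$.

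\emph{Step 1}: We describe each $V$ by a pattern.

Let $X_V$ be the part of $X$ which comes from $V$. Define a pattern $G_V$ on $X_V$ as follows. Each region of $\QQ_1$ in $V$ gives an edge, which joins the components of $\bd X_V$ on its two sides. Each plane $P$ of $\bd V$ gives a leg, attached to the component of $\bd X_V$ containing some chosen region of $P$.

Take a disk in the interior of each of these regions. By (C3) we may delete all of $\bd V$ except the interiors of its disks. The interiors of the regions of $\QQ_1$ are now a locally finite family of proper planes. Split along them, apply (C3) on both sides, and glue back. This shows that $V\cong X_V[G_V]$.

If $z$ meets $V$, then $z\cap V$ is connected. Indeed, a path in $z$ which leaves $V$ through a plane $P$ must return through $P$, and the excursion can be replaced by a path in $P$. Now $z\cap V$ is the locally finite union of the surfaces $\sigma$ of types $(V,W,z)$, with $W$ varying, and two of these meet only if they share a region of $\QQ_1$. Hence these $\sigma$ are the vertices of a single component $G_{V,z}$ of $G_V$. Its legs are the planes of $\bd V$ which lie in $z$. Let $r(V,z)$ be its rank.

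Reversing the roles of the two systems gives patterns $G_W$, with components $G_{W,z}$ of ranks $r(W,z)$.

\emph{Step 2}: For each $z$ we have $\sum_V r(V,z)=\sum_W r(W,z)$.

Form a 2-complex $\mathcal K$ as follows. It has a vertex for each $\sigma$ in $z$. It has an edge for each region in $z$, joining the $\sigma$ on its two sides. It has a square for each line in $z$, attached along the four edges of the regions around that line.

The edges coming from $\QQ_1$, with all the vertices, form the disjoint union of the graphs $G_{V,z}$ without their legs. For a plane $P$ of $\PP_1$ in $z$, let $\tau_P$ be the graph dual to the lines in $P$. Every proper line separates $P$, so $\tau_P$ is a tree. The edges and squares coming from $P$ form a copy of $\tau_P\times[0,1]$. Its two ends are attached to $G_{V,z}$ and $G_{V',z}$, where $V\cap V'=P$. Since $\tau_P$ is contractible, $\mathcal K$ is homotopy equivalent to the union of the $G_{V,z}$ with one connecting arc for each $P$. These arcs follow a subtree of the dual tree of $\PP_1$. Hence $H_1(\mathcal K)$ is free abelian of rank $\sum_V r(V,z)$. By symmetry it also has rank $\sum_W r(W,z)$. Call this number $r_z$.

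\emph{Step 3}: We rebuild $M$ from data which are symmetric in the two systems.

For each type $t$ which occurs, choose a tree whose vertices are the $\sigma$ of type $t$, and give it one leg. These trees form a pattern $F$ on $X$. Put $C=X[F]$. This manifold contains $\mathcal S$ and has one boundary plane $R_t$ for each type $t$. Each of its components is built from pieces of a single $V\cap W$.

Fix $V$. For each $z$ meeting $V$, add to $X_V$ a halfspace $H_{V,z}$ and $r(V,z)$ further halfspaces. Define a pattern on the enlarged manifold as follows.
\begin{itemize}
\item Start with the restriction of $F$ to $X_V$, and replace the leg of each type $(V,W,z)$ by an edge running to $H_{V,z}$.
\item Give each of the $r(V,z)$ further halfspaces a loop and an edge running to $H_{V,z}$.
\item Attach the legs of $G_{V,z}$ to $H_{V,z}$.
\end{itemize}
Compare this with the pattern obtained from $G_V$ by joining each halfspace added for $z$ to $G_{V,z}$ by one edge. The components of the two patterns have the same vertices, legs and ranks. By Lemmas 4.1 and 4.2(1), the new pattern also describes $V$.

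Split $V$ along the edges which meet the $H_{V,z}$. The pieces are the components of $C$ coming from $V$, a spotted ball $B_{V,z}$ for each $z$, and $r(V,z)$ copies of $T$ attached to $B_{V,z}$. Every plane of $\bd V$ is a boundary plane of some $B_{V,z}$.

Now put the $V$ together again. For fixed $z$, the planes of $\PP_1$ in $z$ join the $B_{V,z}$ along a tree. By Lemma 4.2(2) their union $B_z$ is a spotted ball. We have obtained the following description of $M$:
\begin{quote}
$M$ is formed from $C$ by attaching, for each $z$, a spotted ball $B_z$ along all the planes $R_t$ with $t=(V,W,z)$, and capping the remaining $r_z$ boundary planes of $B_z$ with copies of $T$.
\end{quote}
The system $\PP_1$ lies in the interiors of the $B_z$ and splits them into spotted balls.

Carry out the same construction with the $W$, using the same $F$. By Step 2 it gives a description of $M$ with the same data. This time the spotted balls $B_z'$ contain $\QQ_1$ and are split by it into spotted balls. Any bijection of boundary planes is realized by a homeomorphism $B_z'\to B_z$. So by (C2) there is a homeomorphism $h$ of $M$ which is the identity on $\mathcal S$ and carries each $B_z'$ to $B_z$.

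\emph{Step 4}: We define $\RR$.

Call the $B_z$ and the slabs \emph{blocks}. They are disjoint and locally finite, and their interiors contain $\PP\cup h(\QQ)$. We claim that their boundary planes separate $M$. For a slab this follows from (S1), since one of its level planes separates $M$. It is clear for a plane which bounds a copy of $T$.

For the $R_t$, consider the graph whose vertices are the components of $C$ and the linear clusters $z$, and whose edges are the $R_t$. Suppose it has a simple cycle. This cycle passes through some $z$, along edges of distinct types $(V,W,z)$ and $(V',W',z)$. By symmetry assume $V\ne V'$. A plane $P$ of $\PP_1$ which lies between $V$ and $V'$ meets $z$, and hence lies in $z$. Every vertex of the graph other than $z$ determines a side of $P$: a component of $C$ comes from a single summand of $\PP_1$, and a cluster other than $z$ misses $P$. Adjacent vertices determine the same side. But the two neighbors of $z$ in the cycle determine opposite sides. This contradiction proves the claim.

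Finally, suppose a boundary plane of a block bounds a halfspace. By (S3) the block is some $B_z$. Every block contains a non-trivial plane, so by Lemma 2.2(2) the halfspace contains no block. Add every such halfspace to the adjacent $B_z$. By Lemma 4.2(2), condition (1) still holds. Let $\RR$ be the union of the boundaries of the resulting blocks.
\end{proof}

One cannot always take $h$ isotopic to the identity. The interior of a cube with two handles has planes $P$ and $Q$ inducing the free splittings $\langle a\rangle*\langle b\rangle$ and $\langle ab\rangle*\langle b\rangle$. If $h$ were isotopic to the identity, then the group of each summand of $\RR$ would be conjugate into a factor of both splittings, hence into $\langle b\rangle$. These groups could not generate the fundamental group.

\begin{thm}
Let $\PP$ and $\QQ$ be systems of non-trivial planes in $M$. There are systems of non-trivial planes $\PP'\supseteq\PP$ and $\QQ'\supseteq\QQ$, and a bijection between those plane summands of $\PP'$ and of $\QQ'$ which are not spotted balls, such that corresponding summands are homeomorphic.
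\end{thm}

\begin{proof}
Apply Theorem 5.1 and replace $\QQ$ by $h(\QQ)$. Outside the blocks, $\PP\cup\RR$ and $\QQ\cup\RR$ have the same summands. In a block of the first kind all their summands are spotted balls.

Let $S$ be a block of the second kind. Then $\PP$ splits $S$ into slabs $S_1,\dots,S_k$, and $\QQ$ splits it into slabs $S_1',\dots,S_l'$. Each knot exterior $E_n$ lies in exactly one $S_i\cap S_j'$. By (S2), level planes split $S_i$ into $l$ slabs $S_{ij}$, where $S_{ij}$ contains just those $E_n$ which lie in $S_i\cap S_j'$. Split each $S_j'$ into $k$ slabs $S_{ij}'$ in the same way. Then $S_{ij}\cong S_{ij}'$ by (S2). The new planes are separating and non-trivial by (S1) and (S3). Add them, for all $S$, to $\PP\cup\RR$ and $\QQ\cup\RR$ respectively.
\end{proof}

\section{Aplanar Decompositions}

In this section we classify plane sums of aplanar manifolds.

Let $\PP$ be a system in $M$. A {\bf junction} is a component of the union of $\PP$ with those plane summands which are spotted balls. By Lemma 4.2 a junction is a single plane or a spotted ball. The {\bf diagram} $D(\PP)$ is the disjoint union of the remaining plane summands, together with the partition of their boundary planes according to the junctions in which they lie. An isomorphism of diagrams is a homeomorphism which respects the partitions.

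\begin{thm}
Let $\PP$ and $\QQ$ be systems of non-trivial planes in irreducible open 3-manifolds $M$ and $M'$, with all plane summands aplanar. Then $M\cong M'$ if and only if $D(\PP)$ and $D(\QQ)$ are isomorphic.
\end{thm}

\begin{proof}
Thicken each junction which is a single plane to a copy of $B_2$. Then $M$ is obtained from $D(\PP)$ by attaching one spotted ball along each class of the partition. (If the diagram is empty, then $M\cong\R^3$.) So by Lemma 4.1 and (C2) isomorphic diagrams give homeomorphic manifolds.

For the converse, assume $M=M'$. Apply Theorem 5.1 and replace $\QQ$ by $h(\QQ)$. We first compare $\PP$ with $\PP\cup\RR$.

Let $V$ be a plane summand of $\PP$. Each plane $R$ of $\RR$ in $V$ is non-trivial, so it cobounds a product $\Pi_R$ with a plane $P$ of $\bd V$. Then $R$ has the same anchors as $P$, so only finitely many $R$ are parallel to a given $P$. By Lemma 2.2(3) and (C1), a non-trivial plane in a product splits it into two products. Hence if $V$ is a product, then $\RR$ splits it into finitely many products. If $V$ is not a product, then each $R$ has a product on only one side, and so $\Pi_{R'}\subseteq\Pi_R$ whenever $R'\subseteq\Pi_R$. Thus the $\Pi_R$ are nested or disjoint, and each lies in a maximal one. By (C1), removing the maximal ones leaves a copy of $V$. In either case the only effect of adding $\RR$ is to insert products. Therefore $D(\PP\cup\RR)\cong D(\PP)$, and all the plane summands of $\PP\cup\RR$ are aplanar. The same holds for $\QQ$.

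By Lemma 3.1, each of $\PP$ and $\QQ$ now splits every slab of Theorem 5.1(2) into products. So every block is a spotted ball which both systems split into spotted balls. It follows that $D(\PP\cup\RR)=D(\RR)=D(\QQ\cup\RR)$.
\end{proof}

\begin{cor}
Let $\PP$ and $\QQ$ be systems of non-trivial planes in $M$ whose plane summands are aplanar and are not spotted balls. Then some homeomorphism of $M$ carries $\QQ$ to $\PP$.
\end{cor}

\begin{proof}
Every junction is a single plane. So an isomorphism of diagrams, adjusted by (C2), is such a homeomorphism.
\end{proof}

\section{End-prime Decompositions}

In this section we pass from plane summands to their interiors. Trivial planes are now allowed. We dispose of them by an argument from the proof of \cite[Theorem 6.1]{My}.

Say that two families of manifolds {\bf agree} if, after all copies of $\R^3$ are discarded, there is a bijection between them under which corresponding members are homeomorphic.

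\begin{lem}
Let $\PP$ be a system in $M$, and let $\PP^\circ$ consist of its non-trivial planes. Then the end summands of $\PP$ and of $\PP^\circ$ agree.
\end{lem}

\begin{proof}
Let $A$ be an end summand of $\PP$. Suppose a compact connected set $K\subseteq A$ lies in the interior of a 3-ball in $M$. Surger the boundary of this ball along innermost disks of $\PP$. The result is a finite union of spheres which miss $\PP\cup K$, and it is homologous in $M-K$ to the original sphere. A proper ray starting in $K$ meets one of the new spheres an odd number of times. The ball bounded by that sphere contains $K$ and lies in $A$. It follows that $A\cong\R^3$ if $M\cong\R^3$ or if $A$ lies in a halfspace. This proves the lemma when $M\cong\R^3$.

Otherwise each trivial plane $P$ of $\PP$ bounds exactly one halfspace $H_P$. By Lemma 2.2(2), every plane $P'$ of $\PP$ in $H_P$ is trivial and has $H_{P'}\subseteq H_P$. So these halfspaces are nested or disjoint. The union of an infinite increasing sequence of them would be open and closed, which would force $M\cong\R^3$. Hence each lies in a maximal one. The end summands inside the maximal halfspaces are copies of $\R^3$. Each plane summand of $\PP^\circ$ is one of the other plane summands of $\PP$ with halfspaces attached. By (C1) the two have homeomorphic interiors.
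\end{proof}

\begin{thm}
Suppose $M$ is an end sum of manifolds $A_i$ and also an end sum of manifolds $A_j'$. Then each $A_i$ and each $A_j'$ can be expressed as an end sum in such a way that the family of all summands of the $A_i$ agrees with the family of all summands of the $A_j'$.
\end{thm}

\begin{proof}
By Lemma 7.1 we may assume that both systems consist of non-trivial planes. Apply Theorem 5.2 and take interiors.
\end{proof}

\begin{thm}
For each irreducible end-prime manifold $Y\not\cong\R^3$ there is a topological invariant $v_Y(M)\in\{0,1,\dots,\infty\}$, defined for all connected irreducible open 3-manifolds $M$, with the following properties.
\begin{enumerate}
\item If $M$ is end-prime, then $v_Y(M)=1$ when $M\cong Y$, and $v_Y(M)=0$ otherwise.
\item If $M$ is an end sum of manifolds $A_i$, along any tree and any rays, then $v_Y(M)=\sum_i v_Y(A_i)$.
\end{enumerate}
\end{thm}

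\begin{proof}
The \emph{splitting of depth $0$} of $M$ is the family $\{M\}$. A \emph{splitting of depth $n+1$} is obtained from one of depth $n$ by replacing each member by the end summands of some system in it, possibly empty. Let $v^n(M)$ be the supremum of the number of copies of $Y$ in a splitting of depth $n$, and let $v_Y(M)=\sup_n v^n(M)$.

If $M$ is end-prime, then by Lemma 7.1 every splitting agrees with $\{M\}$. This proves (1). Splittings of finitely many $A_i$ combine to give a splitting of $M$, so
$$v_Y(M)\ge\sum_i v_Y(A_i).\eqno(*)$$

We show by induction on $n$ that $v^n(M)\le\sum_i v_Y(A_i)$ for every $M$ and every decomposition. If $v^0(M)=1$, then $M\cong Y$, and by Lemma 7.1 some $A_i\cong Y$. Now take a splitting of depth $n+1$, and let $\{A_j'\}$ be its first stage. Theorem 7.2 expresses $A_i$ as an end sum of manifolds $C_{ik}$ and $A_j'$ as an end sum of manifolds $C_{jl}'$, so that the two families agree. The number of copies of $Y$ in the given splitting is at most
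$$\sum_j v^n(A_j')\ \le\ \sum_{j,l}v_Y(C_{jl}')\ =\ \sum_{i,k}v_Y(C_{ik})\ \le\ \sum_i v_Y(A_i).$$
Here we have used, in order, the inductive hypothesis, the equation $v_Y(\R^3)=0$, and $(*)$.
\end{proof}

A plane in an end summand may run through the rays used to form the sum, so it is natural to allow sums to be iterated. We define {\bf factorizations} by transfinite recursion. If $M$ is end-prime, then $\{M\}$ is a factorization of height $0$. If $M$ is an end sum of manifolds $A_i$, each given a factorization of height less than $\alpha$, then the disjoint union of these families is a factorization of $M$ of height at most $\alpha$. The end-prime decompositions of \cite{My} are the factorizations of height at most $1$.

\begin{cor}
\begin{enumerate}
\item Any two factorizations of $M$ agree. In particular, any two end-prime decompositions of $M$ have the same summands other than $\R^3$, counted with orientation and multiplicity.
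\item An end sum has a factorization if and only if each of its summands has one.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem 7.3 and induction on height, every factorization of $M$ contains exactly $v_Y(M)$ copies of $Y$. This proves (1).

In (2), sufficiency is the definition. For necessity, let $M$ be an end sum of the $A_i$ and induct on the height of a factorization of $M$. If $M$ is end-prime, then so are the $A_i$, by Lemma 7.1. Otherwise $M$ is an end sum of manifolds $A_j'$ with factorizations of smaller height. Apply Theorem 7.2. By induction the summands of the $A_j'$ have factorizations. Each $A_i$ is an end sum of copies of these and of $\R^3$, so it has one too.
\end{proof}

The number of copies of $\R^3$ is not an invariant, even when all planes are non-trivial. For example, a summand $B_3$ can be merged with one of its neighbors without changing the interior of that neighbor, by (C1).

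Let $M$ be the example of \cite[Theorem 6.2]{My}. It contains a non-trivial plane $E$ with a copy of $M$ on each side, and every non-trivial plane is ambient isotopic to $E$ \cite[Theorem 4.1]{My}. Isotopic planes have the same anchors, so $\PP^\circ$ is finite for every system $\PP$ in $M$. A leaf of its dual tree, or the only vertex, is a copy of $M$. By Lemma 7.1 every end sum decomposition of $M$ therefore has $M$ as a summand. So $M$ has no factorization of least height, and hence none at all. By Corollary 7.4(2), \emph{no irreducible manifold having this example as an end summand has a factorization}.

\section{Manifolds of Finite Genus}

In this section we prove existence under the usual finiteness condition for open 3-manifolds \cite{Br2}.

A closed surface $F$, not necessarily connected, {\bf encloses} a compact set $K\subseteq M$ if $F$ is the boundary of a compact 3-submanifold containing $K$ in its interior. Let $g(F)$ be the sum of the genera of its components. The {\bf genus} $g(M)$ is the least $n$ such that every compact set is enclosed by a surface with $g(F)\le n$; it is infinite if there is no such $n$. Thus $g(M)=0$ if and only if $M\cong\R^3$. Every monotone union of cubes with a bounded number of handles has finite genus.

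\begin{thm}
Suppose $M$ has genus $g$, where $1\le g<\infty$. Split $M$ along a non-trivial separating plane, split one of the resulting open manifolds in the same way, and continue as long as possible. The process stops after at most $2g-1$ steps, and expresses $M$ as an iterated end sum of end-prime manifolds. At most $g$ of these differ from $\R^3$, and up to order and homeomorphism those which do are determined by $M$.
\end{thm}

\begin{proof}
Let $c(F)$ be the sum of the numbers $2g(F_i)-1$ over the components $F_i$ of $F$ which are not spheres. Surgery along a circle in $F$ increases neither $g(F)$ nor $c(F)$, and it decreases $c(F)$ if the circle is essential in $F$. Define $c(M)$ from $c(F)$ as $g(M)$ was defined from $g(F)$. Then $c(M)\le 2g-1$. We claim that if a non-trivial plane $P$ separates $M$ into $A$ and $A'$, then
$$g(A)+g(A')\le g(M),\qquad c(A)+c(A')\le c(M)-1.$$

Let $L\subseteq A$ and $L'\subseteq A'$ be compact. Choose an anchor $K$ for $P$ which contains $L\cup L'$ and meets $P$ in a disk. Let $F$ enclose $K$ and be in general position with $P$. Some circle of $F\cap P$ surrounds $K$. It is not null-homotopic in $M-K$, so it is essential in $F$.

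Surger $F$ along all the circles of $F\cap P$, taking innermost disks of $P$ first and working in a neighborhood of $P$ which misses $L\cup L'$. Each surgery adds a 2-handle to the enclosed manifold or removes a 1-handle from it. The final manifold is compact and its boundary misses $P$, so the manifold itself misses $P$. Its boundary is therefore the union of a surface $F_A$ enclosing $L$ in $A$ and a surface $F_{A'}$ enclosing $L'$ in $A'$. As an abstract surface, this union does not depend on the order of the surgeries, one of which is essential. Hence
$$g(F_A)+g(F_{A'})\le g(F),\qquad c(F_A)+c(F_{A'})\le c(F)-1.$$
We may choose $F$ with $g(F)\le g(M)$, or with $c(F)\le c(M)$. Since $L$ and $L'$ are arbitrary, the claim follows.

Thus the sum of $c$ over the pieces decreases at each step, and the sum of their genera does not increase. This gives both bounds. When the process stops, the pieces form a factorization of $M$, and uniqueness is Corollary 7.4(1).
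\end{proof}

\end{document}
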